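# An elementary proof of the spectral theorem and the Morse inequalities on strata with adapted metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez López, Calaza and Franco proved that the maximal and minimal Hodge Laplacians on a stratum with a "good" general adapted metric have discrete spectrum, with eigenvalues growing at least like some positive power. We give a short proof from a one-variable Poincaré inequality. It removes the goodness hypothesis and gives the optimal exponent $2/n$. Their second main theorem, the Morse inequalities, is false as printed, and we give counterexamples. We prove it, again without goodness, under a local hypothesis implied by a domain identity on which the original proof relies.

## 1. Statements

### 1.1 Setting

A *quasi-isometry* is a diffeomorphism that distorts the metric tensor by a bounded factor. For a Riemannian manifold $Z$, $u>0$ and $0<\epsilon\le\infty$, put
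$$C^u_\epsilon(Z)=\big((0,\epsilon)\times Z,\ d\rho^2+\rho^{2u}g_Z\big).$$
For a compact space $L$, put $c_\epsilon(L)=([0,\epsilon)\times L)/(\{0\}\times L)$.

An *adapted pair* $(A,M)$ of dimension $n$ is defined by induction on $n$. It consists of a compact Hausdorff space $A$ and a dense open subset $M$ that is a Riemannian $n$-manifold. Every $x\in A$ must have a *chart*. This is a homeomorphism of an open neighbourhood $O$ onto $(-\epsilon,\epsilon)^m\times\prod_{i=1}^a c_\epsilon(L_i)$, with $\epsilon<\infty$, that sends $x$ to the centre and restricts to a quasi-isometry
$$O\cap M\longrightarrow(-\epsilon,\epsilon)^m\times\prod_{i=1}^a C^{u_i}_\epsilon(Z_i).\tag{1}$$
Here $u_i>0$, and the $(L_i,Z_i)$ are nonempty adapted pairs of dimensions $l_i$, so that $n=m+\sum(l_i+1)$. We write $y_j$ and $\rho_i$ for the Euclidean and radial coordinates. In dimension zero, $A=M$ is finite.

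A stratum $M$ of a compact stratification, with a general adapted metric in the sense of [ACF, §1.3], gives an adapted pair. One may take for $A$ either its closure or its metric completion $\widehat M$. The metric is *good* if $u_i\le1$ at every stage. We never assume this.

On $L^2$ forms, $d_{\min}$ is the closure of $d$ on test forms (smooth, compactly supported forms). The operator $d_{\max}$ is the distributional derivative on $\{\omega\in L^2:d\omega\in L^2\}$. For either choice, $\Delta=dd^*+d^*d$ is the self-adjoint operator of the form
$$Q(\omega)=\|d\omega\|^2+\|d^*\omega\|^2,\qquad D(Q)=D(d)\cap D(d^*).$$
The dimension of the cohomology in degree $r$ is denoted by $\beta^r$.

### 1.2 Previous results

For conic metrics (all $u_i=1$), discreteness of the spectrum goes back to Cheeger [Ch]. Álvarez López and Calaza [AC] added the bound $\liminf\lambda_jj^{-\theta}>0$ for some $\theta>0$. Theorem 1.1 of [ACF] extends both statements to good metrics, and [ACF, §1.8] asks whether goodness can be removed.

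That is the only proof I know in this generality. It uses Witten deformation, a separate paper on perturbations of the Dunkl oscillator [ACF2], a case-by-case identification of self-adjoint extensions, and globalization results from [AC].

In related settings, Lott [Lo] proved compactness of the resolvent on Lipschitz multiconical spaces. Hartmann, Lesch and Vertman [HLV] obtained resolvent trace asymptotics for iterated cone-edge metrics under a spectral Witt condition. Gell-Redman and Swoboda [GS] proved Weyl asymptotics on Witt cusp edge spaces.

Morse inequalities are stated in Theorem 1.2 of [AC] and of [ACF]. For conic metrics, see also the Witten complexes in [J, JQY] and the work of Ludwig cited there.

### 1.3 The spectral theorem

**Theorem A.** *For every adapted pair, $\Delta_{\max}$ and $\Delta_{\min}$ have discrete spectrum. If $n\ge1$, their eigenvalues, repeated according to multiplicity, satisfy*
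$$C^{-1}j^{2/n}\le\lambda_j\le Cj^{2/n}\qquad\text{for all large }j.$$

This contains [ACF, Theorem 1.1], removes goodness, and gives the best possible $\theta$. It also shows that $d$ has closed range, so $\beta^r=\dim\ker\Delta^r<\infty$.

### 1.4 The Morse inequalities

A function $f\in C^\infty(M)$ has *normal form* at $x\in A$ if, in some chart at $x$,
$$f=\text{const}+\tfrac12\sum_j\pm y_j^2+\tfrac12\sum_{i\in I_+}\rho_i^2-\tfrac12\sum_{i\in I_-}\rho_i^2,\tag{2}$$
where $I_+\sqcup I_-=\{1,\dots,a\}$. Let $m_-$ be the number of minus signs in the first sum. Define
$$\nu_x^r=\sum\prod_{i=1}^a\beta^{r_i}(Z_i).$$
The sum is over the tuples $(r_i)$ with $r=m_-+|I_-|+\sum r_i$ for which $I_+$ is exactly the set of $i$ satisfying
$$r_i<\frac{l_i}2+\frac1{2u_i}\quad(\text{for }d_{\max}),\qquad r_i\le\frac{l_i}2-\frac1{2u_i}\quad(\text{for }d_{\min}).\tag{3}$$

In [ACF], a point $x\in A=\widehat M$ is *rel-critical* if $\liminf_{p\to x}|df(p)|=0$. The function $f$ is *rel-Morse* if $f$, $|df|$ and $|\operatorname{Hess}f|$ are bounded and $f$ has normal form at each rel-critical point. The set $S$ of these points is then closed and discrete, hence finite.

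Put $\nu^r=\sum_{x\in S}\nu^r_x$. Theorem 1.2 of [ACF] asserts, for good metrics, that
$$\sum_{r=0}^k(-1)^{k-r}\beta^r\le\sum_{r=0}^k(-1)^{k-r}\nu^r\quad(0\le k\le n),\quad\text{with equality for }k=n.\tag{4}$$

**Counterexamples.** Take $A=[0,1]$, $M=(0,1)$ and $f(y)=y$. There are no rel-critical points, but $\beta^0_{\max}=1$.

Excluding strata of codimension one does not help. Let $A=S^2$, let $M$ be the complement of the poles, and in polar coordinates put
$$g=d\rho^2+4\sin^2\!\rho\,d\varphi^2,\qquad f=\sin\rho\cos2\varphi.$$
This metric is adapted of conic type. The pair $(g,f)$ is the pullback of the round metric and a linear coordinate under $(\rho,\varphi)\mapsto(\rho,2\varphi)$. Hence $\operatorname{Hess}f=-fg$ and $|df|^2=1-f^2$.

The poles are therefore not rel-critical, and $f$ is rel-Morse with exactly two maxima and two minima. For $k=1$, (4) says $\beta^1-\beta^0\le-2$. This is impossible, because $M$ is connected and so $\beta^0\le1$. The example also contradicts [AC, Theorem 1.2].

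To locate the error, let $\Delta_s$ and $Q_s$ be the Laplacian and form of the maximal or minimal extension of Witten's differential $d_s=e^{-sf}de^{sf}$. Section 9 of [ACF] asserts that
$$D(\Delta_s)=D(\Delta)\quad\text{for all }s,\tag{5}$$
because the two differential expressions differ by a bounded term. But in the first example, $\Delta_{s,\max}$ has the boundary condition $v'+sv=0$, which depends on $s$. I know of no earlier correction.

So some hypothesis must be added. Call $f$ *coercive at $x\in A$* if there are a neighbourhood $O$ of $x$ and a function $\gamma(s)\to\infty$ as $s\to\infty$ such that
$$Q_s(\omega)\ge\gamma(s)\|\omega\|^2\quad\text{for all }\omega\in D(Q_s)\text{ supported in }O\cap M.$$

**Theorem B.** *Let $(A,M)$ be an adapted pair, and choose $d_{\max}$ or $d_{\min}$. Let $f\in C^\infty(M)$ be bounded. Suppose $f$ has normal form at the points of a finite set $S\subset A$ and is coercive at all other points of $A$. Then (4) holds.*

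**Proposition C.** *Suppose $f$, $|df|$ and $|\operatorname{Hess}f|$ are bounded and $x$ is not rel-critical. Each of the following implies that $f$ is coercive at $x$:*

- *(a) the identity (5) holds;*
- *(b) $\nabla f$ is a complete vector field on $M$;*
- *(c) $\partial f/\partial y_1\ge c>0$ in some chart at $x$.*

By (a), Theorem B gives [ACF, Theorem 1.2] whenever the identity used in its proof is true. Conditions (b) and (c) are geometric. The first says that gradient lines do not reach the singular set in finite time, as in [Lu]. The second says that $f$ is noncritical along the stratum through $x$, and it is automatic for $x\in M$.

### 1.5 Method

Several tools are classical: Hilbert complexes [BL], the Cheeger–Dodziuk comparison of metrics [Do], localization of quadratic forms [CFKS], and Witten's small-eigenvalue complex [Wi]. The splitting of a cone into short complexes follows [Ch, AC, ACF]. We prove the versions we need and use no analytic result from [AC, ACF, ACF2].

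The simplification is that *the radial Laplacians need not be identified*. Their forms are restrictions of one scalar form, which a Poincaré inequality controls for every $u$. Sections 2–4 prove Theorem A, with no deformation or special functions. Theorem B then needs no wave equation or trace estimates.

## 2. Preliminaries

### Reduction to the maximal complex

The adjoint of $d_{s,\min}$ is the maximal extension of $e^{sf}\delta e^{-sf}$, where $\delta$ is the codifferential. The Hodge star therefore identifies $\Delta_{s,\min}$ for $f$ on $r$-forms with $\Delta_{s,\max}$ for $-f$ on $(n-r)$-forms twisted by the orientation line bundle. This includes $s=0$ and applies to the links too.

The substitutions $f\mapsto-f$, $r\mapsto n-r$ and $r_i\mapsto l_i-r_i$ exchange the two definitions of $\nu_x^r$ in (3). Statement (4) says that $\sum(\nu^r-\beta^r)t^r$ is $1+t$ times a polynomial with nonnegative coefficients, so it is invariant under $r\mapsto n-r$. Conditions (b) and (c) are invariant under $f\mapsto -f$, after reversing $y_1$.

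It thus suffices to treat $d_{\max}$ on ordinary and on twisted forms. The proofs are identical, since diffeomorphisms act on twisted forms and the orientation bundle of a product is the tensor product of those of the factors. **From now on $d=d_{\max}$.** Coefficients are real.

We allow a smooth positive weight in the volume measure. By the definition of $d_{\max}$, *test forms are a core for $d^*$*.

### Counting functions

For a nonnegative form $q$ and $\lambda>0$, its *counting function* is the supremum of the dimensions of subspaces on which $q(v)<\lambda\|v\|^2$ for $v\ne0$. Write $N_X(\lambda)$ for the counting function of $Q$ on a weighted manifold $X$, and $N^r_X(\lambda)$ for that in degree $r$.

By the spectral theorem, $N_X(\lambda)$ is the rank of $1_{[0,\lambda)}(\Delta)$. The spectrum is discrete exactly when this is finite for all $\lambda$.

For any complex of closed, densely defined operators, the space in degree $r$ is
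$$\ker\Delta^r\oplus\overline{\operatorname{ran}d_{r-1}}\oplus(\ker d_r)^\perp.$$
Polar decomposition identifies $\Delta$ on $\overline{\operatorname{ran}d_r}$ with $\Delta$ on $(\ker d_r)^\perp$. Hence
$$N^r(\lambda)=\dim\big(\ker d_r/\overline{\operatorname{ran}d_{r-1}}\big)+F^{r-1}(\lambda)+F^r(\lambda),\tag{6}$$
where $F^r$ is the counting function of $\|d\omega\|^2$ on $D(d_r)/\ker d_r$, with norm $\operatorname{dist}(\omega,\ker d_r)$.

**Lemma 1 (comparison).** *Change the metric or weight so that $K^{-1}\|\cdot\|\le\|\cdot\|'\le K\|\cdot\|$. Then $\dim\ker\Delta^r$ is unchanged, and $N'^r(\lambda)\le N^r(K^4\lambda)$.*

*Proof.* The operator $d$ and the first term of (6) are unchanged. The Rayleigh quotients defining $F^r$ change by at most a factor $K^4$. ∎

**Lemma 2 (products).** *If $X$ and $Y$ have discrete spectrum, the products of their orthonormal eigenforms form an orthonormal eigenbasis on $X\times Y$, and the eigenvalues add. In particular, $N_{X\times Y}\le N_XN_Y$.*

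*Proof.* Let $\alpha$ and $\beta$ be homogeneous forms on $X$ and $Y$. If both lie in $D(d)$, so does $\alpha\wedge\beta$, by the distributional Leibniz rule. The same statement and rule hold for $d^*$, by approximation with test forms. Both operators preserve eigenspaces. Applying the rules twice to eigenforms gives $\alpha\wedge\beta\in D(\Delta)$ and
$$\Delta(\alpha\wedge\beta)=\Delta\alpha\wedge\beta+\alpha\wedge\Delta\beta.$$
Finally, products of orthonormal bases form an orthonormal basis. ∎

**Lemma 3 (cutoffs).** *Let $X$ and $X'$ share an open set $U$, with the same metric and weight there. Let $\chi\in C^\infty(U)$ and $d\chi$ be bounded, with $\operatorname{supp}\chi$ closed in both $X$ and $X'$. If $\omega\in D(Q_X)$, then $\chi\omega\in D(Q_{X'})$, the value $Q(\chi\omega)$ is the same on both manifolds, and*
$$Q(\chi\omega)\le2\|\chi\,d\omega\|^2+2\|\chi\,d^*\omega\|^2+2\||d\chi|\,\omega\|^2.$$

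*Proof.* The rule $d(\chi\omega)=\chi\,d\omega+d\chi\wedge\omega$ holds distributionally. The rule $d^*(\chi\omega)=\chi\,d^*\omega-\iota_{\nabla\chi}\omega$ follows by approximation, since $\chi$ sends test forms on $X$ to test forms on $X'$. Now use $|d\chi\wedge\omega|^2+|\iota_{\nabla\chi}\omega|^2=|d\chi|^2|\omega|^2$. ∎

Choose a chart $O_x$, as small as desired, at each $x\in A$. In it put $\psi_x=\prod_j\psi(y_j)\prod_i\psi(\rho_i)$, where $\psi\in C_c^\infty(-\epsilon,\epsilon)$ takes values in $[0,1]$ and equals $1$ near $0$. Then $\psi_x$ is continuous on $A$, has compact support in $O_x$, and has bounded differential on $M$.

Finitely many of the sets $\{\psi_x>0\}$ cover $A$. For this finite family put $\chi_x=\psi_x/(\sum_z\psi_z^2)^{1/2}$. Lemma 3 gives
$$\sum_x\|\chi_x\omega\|^2=\|\omega\|^2,\qquad\sum_xQ(\chi_x\omega)\le2Q(\omega)+C_0\|\omega\|^2,\tag{7}$$
with $C_0$ independent of the weight.

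## 3. A cone is controlled by a scalar form

Let $Z$ have dimension $l$ and discrete spectrum. By the decomposition preceding (6), it has an orthonormal basis of homogeneous eigenforms made up of two kinds of *blocks*:

- finitely many single harmonic forms $h$;
- pairs $(e,\hat e)$ with eigenvalue $\mu^2$, where $\mu>0$, $de=\mu\hat e$, $d^*\hat e=\mu e$ and $d^*e=d\hat e=0$.

Give $C^u_\epsilon(Z)$ a weight $w(\rho)$, and set $w_r=\rho^{u(l-2r)}w$. For a unit $r$-form $\zeta$ on $Z$, both $v(\rho)\zeta$ and $v(\rho)\,d\rho\wedge\zeta$ have squared norm $\int v^2w_r\,d\rho$.

For a positive function $W$ on $(0,\epsilon)$, write $\|\cdot\|_W$ for the norm of $L^2(W)=L^2(W\,d\rho)$, and let $H^1(W)=\{v:v,v'\in L^2(W)\}$. Let $n_{W,\mu}$ be the counting function in $L^2(W)$ of
$$q_{W,\mu}(v)=\|v'\|_W^2+\mu^2\|\rho^{-u}v\|_W^2.$$
The domain consists of all $v\in H^1(W)$ for which this is finite. The second term is omitted when $\mu=0$.

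**Lemma 4.** *The maximal complex of the cone is the orthogonal sum of the following maximal complexes, one for each block. Here $r$ is the degree of $h$ or $e$.*
$$\text{(I)}\qquad L^2(w_r)\xrightarrow{\ v\mapsto v'\ }L^2(w_r),$$
$$\text{(II)}\qquad L^2(w_r)\xrightarrow{\ v\mapsto(\mu v,\,v')\ }L^2(w_{r+1})\oplus L^2(w_r)\xrightarrow{\ (b,c)\mapsto b'-\mu c\ }L^2(w_{r+1}).$$
*The counting function of (I) is at most $n_{w_r,0}+n_{1/w_r,0}$. That of (II) is at most $2(n_{w_r,\mu}+n_{1/w_{r+1},\mu})$, provided that*
$$b\in L^2(w_{r+1}),\quad b'\in L^2(w_r)\quad\Longrightarrow\quad b\in L^2(w_r).\tag{8}$$

*Proof.* Let $\omega=\alpha+d\rho\wedge\beta\in D(d)$, and write $d\omega=\alpha_1+d\rho\wedge\beta_1$. For a test form $\zeta$ on $Z$ we have, as distributions in $\rho$,
$$\langle\alpha_1,\zeta\rangle_Z=\langle\alpha,d^*\zeta\rangle_Z,\qquad\langle\beta_1,\zeta\rangle_Z=\partial_\rho\langle\alpha,\zeta\rangle_Z-\langle\beta,d^*\zeta\rangle_Z.$$
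Since test forms are a core for $d^*$, these identities also hold when $\zeta$ is a basis element. They then say that the orthogonal projection onto each block commutes with $d$. As $d$ is closed, it is the orthogonal sum of its restrictions to the blocks. These restrictions are (I) and (II), because $d(vh)=v'\,d\rho\wedge h$ and
$$d(ve)=\mu v\hat e+v'\,d\rho\wedge e,\qquad d(b\hat e+c\,d\rho\wedge e)=(b'-\mu c)\,d\rho\wedge\hat e.$$

Consider (II), and note that $w_{r+1}=\rho^{-2u}w_r$. In the bottom degree, $Q=q_{w_r,\mu}$.

In the top degree, let $z\in D(d^*)$ and put $v=w_{r+1}z$. Testing against compactly supported $(b,c)$ gives $d^*z=(-v'/w_{r+1},-\mu v/w_r)$. Hence
$$\|z\|=\|v\|_{1/w_{r+1}},\qquad Q(z)=q_{1/w_{r+1},\mu}(v).$$
So in the top degree $Q$ is a restriction of this scalar form. Restricting a form can only lower its counting function. The same computation without the $\mu$ terms handles (I).

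Finally, suppose $(b,c)$ is closed, so that $b'=\mu c$. By (8), $b/\mu\in L^2(w_r)$, and $(b,c)=d(b/\mu)$. Thus (II) has no middle cohomology. By (6), its middle counting function is at most the sum of the two outer ones. ∎

## 4. Proof of Theorem A

**Lemma 5.** *Let $W=\rho^p$ on $(0,1)$, with $p\in\mathbb R$, and let $k\ge1$ be an integer. Then $\|v\|_W\le k^{-1}\|v'\|_W$ on a subspace of $H^1(W)$ of codimension at most $k$.*

*Proof.* Divide $(0,1)$ into $k$ equal intervals $J$. Require $v$ to vanish at the right endpoint of each $J$ if $p\ge0$, and at the left endpoint if $p<0$. In the latter case $v(0)$ makes sense because $W\ge1$.

The weight does not decrease as we move from $\rho\in J$ to the chosen endpoint. Therefore
$$v(\rho)^2W(\rho)\le\Big(\int_J|v'|W^{1/2}\Big)^2\le\frac1k\int_J|v'|^2W.$$
Integrate over $J$ and sum. ∎

Apply Lemma 4 with $\epsilon=1$ and $w=1$. Condition (8) holds because $w_r\le w_{r+1}$. Every weight $W$ that occurs is a power of $\rho$, so Lemma 5 gives $n_{W,\mu}(k^2)\le k$. Moreover $n_{W,\mu}(k^2)=0$ when $\mu\ge k$, because $\rho^{-u}\ge1$.

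Thus each harmonic form contributes at most $2k$ eigenvalues below $k^2$. Each pair with $\mu<k$ contributes at most $4k$, and the other pairs contribute none. That is,
$$N_{C^u_1(Z)}(k^2)\le2k\,N_Z(k^2).\tag{9}$$

We now show that $N_M(\lambda)=O(\lambda^{n/2})$ as $\lambda\to\infty$, by induction on $n$. The case $n=0$ is trivial.

An interval is a cone over a point. So, after rescaling the coordinates in (1), each $O_x\cap M$ is quasi-isometric to a product of cones $C_1^u(Z)$ whose dimensions add up to $n$. The induction hypothesis, (9), and Lemmas 2 and 1 give $N_{O_x\cap M}(\lambda)=O(\lambda^{n/2})$.

By Lemma 3 and (7), the map $\omega\mapsto(\chi_x\omega)_x$ is an $L^2$ isometry of $D(Q_M)$ into $\bigoplus_xD(Q_{O_x\cap M})$, and
$$N_M(\lambda)\le\sum_xN_{O_x\cap M}(2\lambda+C_0)=O(\lambda^{n/2}).$$
This proves discreteness and the lower bound for $\lambda_j$.

For the upper bound, divide a fixed, relatively compact coordinate cube of $M$ into $k^n$ equal cubes. Put a rescaled copy of one bump function in each. On their span $Q\le Ck^2\|\cdot\|^2$, so $\lambda_j=O(j^{2/n})$. ∎

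## 5. The model at a critical point

Multiplication by $e^{-sf}$ identifies the complex $d$ with weight $e^{-2sf}$ unitarily with the unweighted complex $d_s$, and it preserves supports. We use the weighted description, with $s\ge1$. The constants in Lemma 1, for a change of metric, and in (7) are then independent of $s$.

**Lemma 6.** *Let $W=\rho^pe^{\pm s\rho^2}$ on $(0,\infty)$. Then $\|\rho v\|_W\le C(\|v\|_W+\|v'\|_W)$ on $H^1(W)$, and the inclusion $H^1(W)\to L^2(W)$ is compact.*

*Proof.* For compactly supported $v$, the identity $\int(v^2\rho W)'=0$ gives
$$2s\|\rho v\|_W^2\le|1+p|\,\|v\|_W^2+2\|\rho v\|_W\|v'\|_W,$$
which implies the inequality. For general $v$, multiply by a $1$-Lipschitz cutoff equal to $1$ on $[2,R]$ and supported in $[1,R+1]$, and let $R\to\infty$. On $(0,2)$ the inequality is trivial.

Bounded sets of $H^1(W)$ therefore have uniformly small tails in $L^2(W)$. On each $(0,R)$ the weight is comparable to $\rho^p$, so Lemma 5, rescaled, gives compactness there. ∎

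**Lemma 7.** *Let $Y=\mathbb R^m\times\prod_iC^{u_i}_\infty(Z_i)$ have weight $e^{-2sf}$, with $f$ as in (2). Let $P_s$ be the orthogonal projection onto $\ker\Delta_s$. Then:*

1. *$\dim\ker\Delta_s^r=\nu_x^r$.*
2. *The spectrum is discrete, and its least positive element tends to infinity with $s$.*
3. *If $0\le\chi\le1$ and $\chi=1$ near the centre, then $\|P_s(1-\chi)\|\to0$ as $s\to\infty$.*

*Proof.* First consider one cone, with weight $w=e^{-\sigma s\rho^2}$, where $\sigma=\pm1$. Its link has discrete spectrum by Theorem A, so Lemma 4 applies.

*Condition (8).* Since $w_r=\rho^{2u}w_{r+1}$, only large $\rho$ matters, and we may cut off $b$ so that it vanishes on $(0,1)$. Suppose $\rho^tb\in L^2(w_{r+1})$ with $0\le t\le u$. Then $b\in H^1(\rho^{2t}w_{r+1})$, so Lemma 6 gives $\rho^{t+1}b\in L^2(w_{r+1})$. Starting at $t=0$ and iterating proves (8). By Lemmas 4 and 6, every block now has discrete spectrum.

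*Blocks (II).* Rescaling $\rho$ by $\sqrt s$ turns the Rayleigh quotient of $q_{W,\mu}$ into that of
$$s\|v'\|^2_{W_1}+\mu^2s^u\|\rho^{-u}v\|^2_{W_1},$$
where $W_1$ is one of finitely many weights $\rho^pe^{\pm\rho^2}$. We claim that its infimum over unit vectors tends to infinity as $\mu^2s^u\to\infty$, uniformly in $s\ge1$.

Otherwise there are unit vectors $v_j$, bounded in $H^1(W_1)$, with $\|\rho^{-u}v_j\|_{W_1}\to0$. By Lemma 6, a subsequence converges in $L^2(W_1)$ to a unit vector. That vector vanishes by Fatou's lemma, a contradiction.

Hence, for fixed $s$, only finitely many blocks have spectrum below any given level. As $s\to\infty$, the spectra of all blocks (II) tend uniformly to infinity, because the numbers $\mu$ are bounded away from zero.

*Blocks (I).* The same rescaling shows that the spectrum is $s$ times a fixed discrete set. This proves assertion 2 for the cone. To find the kernel, write $w_r=\rho^pe^{-\sigma s\rho^2}$ with $p=u(l-2r)$.

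In degree $r$, the kernel consists of the constants in $L^2(w_r)$. It is nonzero exactly when $\sigma=1$ and $p>-1$.

In degree $r+1$, a function orthogonal to all derivatives is a multiple of $1/w_r$. This lies in $L^2(w_r)$ exactly when $\sigma=-1$ and $p<1$. In that case each $v\in H^1(w_r)$ has $v'\in L^1$, by Cauchy–Schwarz. Also $v(\infty)=0$, since $w_r$ is not integrable at infinity. So
$$\langle v',1/w_r\rangle_{w_r}=-v(0).$$
This vanishes for all $v\in H^1(w_r)$ exactly when $w_r$ is not integrable at $0$, that is, when $p\le-1$.

Thus $h$ contributes one harmonic form of degree $r$ if $\sigma=1$ and $r<\frac l2+\frac1{2u}$. It contributes one of degree $r+1$ if $\sigma=-1$ and $r\ge\frac l2+\frac1{2u}$. Otherwise it contributes nothing. The squared norms of these forms have integrable radial densities $\rho^{\pm p}e^{-s\rho^2}$, which concentrate at $\rho=0$ as $s\to\infty$.

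*Products.* A factor $\mathbb R$ with weight $e^{-\sigma sy^2}$ is the ordinary harmonic oscillator. Its spectrum is $\{0,2s,4s,\dots\}$. Its kernel is spanned by $1$ if $\sigma=1$, and by $e^{-sy^2}dy$ if $\sigma=-1$.

Lemma 2 now gives assertions 1 and 2. It also gives an orthonormal basis of $\ker\Delta_s$, of fixed finite size, whose elements concentrate at the centre. Hence $\|P_s(1-\chi)\|=\|(1-\chi)P_s\|\to0$. ∎

## 6. Proof of Theorem B

**Local models.** For $x\in S$, let $(Y_x,g_0)$ be the model of Lemma 7. Give it the metric $g_x=\psi_xg+(1-\psi_x)g_0$, which is quasi-isometric to $g_0$ and equals $g$ near the centre. Let $\mathcal H^r_{x,s}$ be the kernel of $\Delta_s^r$ on $(Y_x,g_x)$.

By Lemmas 1 and 7, $\dim\mathcal H^r_{x,s}=\nu_x^r$. On the $r$-forms orthogonal to it, $Q_s\ge\gamma(s)\|\cdot\|^2$ with $\gamma(s)\to\infty$.

Shrink the charts $O_x$, for $x\in S$, so that they are disjoint and $g_x=g$ on them. At every other point choose a chart that misses $S$ and on which the coercivity estimate holds. Form the finite partition (7) from these charts. It includes every $x\in S$, and $\chi_x=1$ near such $x$. We may use one function $\gamma$ for all the charts.

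**At least $\nu^r$ small eigenvalues.** Let $\omega\in\mathcal H^r_{x,s}$, and let $P_s$ be the projection of Lemma 7 for $g_0$. Since $\omega$ is closed, $\omega-P_s\omega\in\overline{\operatorname{ran}d}$. Since $\omega$ is $g_x$-orthogonal to that space, we have, in $g_x$-norms,
$$\|\omega\|\le\|P_s\omega\|\le\|P_s\chi_x\omega\|+\|P_s(1-\chi_x)\omega\|\le C\|\chi_x\omega\|+o(1)\|\omega\|.$$
So $\|\omega\|\le2C\|\chi_x\omega\|$ for large $s$. By Lemma 3, $\chi_x\omega$ lies in the form domain on $M$, and
$$Q_s(\chi_x\omega)\le2\||d\chi_x|\,\omega\|^2\le C_1\|\chi_x\omega\|^2,$$
with $C_1$ independent of $s$. Fix $\Lambda>C_1$. The spaces $\chi_x\mathcal H^r_{x,s}$ have dimensions $\nu_x^r$ and disjoint supports. Hence the counting function of $Q_s$ satisfies $N^r_{M,s}(\Lambda)\ge\nu^r$ for large $s$.

**At most $\nu^r$ small eigenvalues.** Suppose $N^r_{M,s}(\Lambda)>\nu^r$. Then there is a unit $r$-form $\omega$ with $Q_s(\omega)<\Lambda$ that satisfies the $\nu^r$ linear conditions $\chi_x\omega\perp\mathcal H^r_{x,s}$, for $x\in S$. By (7),
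$$\gamma(s)=\gamma(s)\sum_x\|\chi_x\omega\|^2\le\sum_xQ_s(\chi_x\omega)\le2\Lambda+C_0.$$
This is false for large $s$.

**Conclusion.** For large $s$, the ranges $E^r$ of $1_{[0,\Lambda)}(\Delta^r_s)$ form a complex with $\dim E^r=\nu^r$ and cohomology $\ker\Delta_s$. Since $f$ is bounded, Lemma 1 gives $\dim\ker\Delta_s^r=\beta^r$. Rank–nullity yields
$$\sum_{r=0}^k(-1)^{k-r}(\nu^r-\beta^r)=\operatorname{rank}(d|_{E^k}).$$
The right side is nonnegative, and it is zero for $k=n$. ∎

## 7. Proof of Proposition C

**(a)** Use the unweighted description. Witten's formula [Wi] for the differential expressions is
$$\Delta_s=\Delta+sH+s^2|df|^2,$$
where $H$ is an endomorphism with $|H|\le C|\operatorname{Hess}f|$. Under (5), this is an identity of operators. Since $\Delta\ge0$,
$$Q_s(\omega)\ge s^2\||df|\,\omega\|^2-Cs\|\omega\|^2$$
on $D(\Delta_s)$, and hence on $D(Q_s)$ by density. As $|df|$ is bounded away from zero near $x$, the function $f$ is coercive there.

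**(b) and (c).** We first find a bounded, complete vector field $V$ on $M$, a neighbourhood $O$ of $x$, and $\tau,c>0$ with two properties. The flow maps $\phi_t$, for $|t|\le\tau$, are uniform quasi-isometries, and
$$f(\phi_tp)\ge f(p)+ct\qquad(p\in O\cap M,\ 0\le t\le\tau).\tag{10}$$

In case (b), take $V=\nabla f$. The tensor $\mathcal L_Vg=2\operatorname{Hess}f$ is bounded, so Gronwall's inequality gives the quasi-isometry bounds. Since $d\phi_t(V)=V$, we also have $|V(\phi_tp)|\ge C^{-1}|V(p)|$. As $Vf=|V|^2$, this gives (10).

In case (c), take $V=\psi_x\,\partial/\partial y_1$. Its flow changes only $y_1$, by a function of $(y,\rho)$ with bounded derivatives, so it consists of quasi-isometries. Inequality (10) holds for small $O$ and $\tau$.

Now use the weighted description. For $\eta$ supported in $O\cap M$, a change of variables and (10) give
$$\|\phi_{-t}^*\eta\|\le Ce^{-cst}\|\eta\|\qquad(0\le t\le\tau).$$
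So $T=\int_0^\tau\iota_V\phi_{-t}^*\,dt$ satisfies $\|T\eta\|\le Cs^{-1}\|\eta\|$.

Let $\omega\in D(Q_s)$ be supported in $O\cap M$. Cartan's formula gives, distributionally,
$$\omega=\phi_{-\tau}^*\omega+dT\omega+Td\omega.$$
In particular, $T\omega$ lies in the maximal domain of $d$. Pairing with $\omega$ gives
$$\|\omega\|^2=\langle\phi_{-\tau}^*\omega,\omega\rangle+\langle T\omega,d^*\omega\rangle+\langle Td\omega,\omega\rangle\le Ce^{-cs\tau}\|\omega\|^2+Cs^{-1}Q_s(\omega)^{1/2}\|\omega\|.$$
Hence $Q_s(\omega)\ge c's^2\|\omega\|^2$ for some $c'>0$ and all large $s$. ∎
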